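\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}

\title[Optimal regularity range for Fokker--Planck equations]{The optimal range in the regularity theorem for the Fokker--Planck equation with non-smooth diffusion}
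\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study distributional solutions $u\in L^\infty_tL^q_x$ of the Fokker--Planck equation when the drift and the gradient of the diffusion matrix are in $L^2_tL^p_x$. Under a one-sided bound on the divergence, Bonicatto, Ciampa and Crippa proved that $u\in L^2_tH^1_{\rm loc}$ if $1/p+1/q\le1/2$. For bounded, uniformly elliptic matrices and $q\ge2$ we prove regularity and uniqueness in the larger range $2/p+1/q\le1$, and we show that both fail for every other pair $(p,q)$. In dimension $d\ge3$ they fail even with no drift and a divergence-free matrix. In the positive result the gradient of the matrix can be replaced by its divergence and a condition on its mean oscillation, which covers VMO and fractional Sobolev coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the Cauchy problem
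\begin{equation}\label{FP}\tag{FP}
\begin{cases}
\partial_tu+\dive(bu)-\frac12\partial_{ij}(a_{ij}u)=0&\text{in }(0,T)\times\R^d,\\
u|_{t=0}=u_0&\text{in }\R^d,
\end{cases}
\end{equation}
which governs the law of a diffusion process with drift $b$ and symmetric diffusion matrix $a$. Repeated indices are summed, and solutions may change sign. We set
\[
A:=\tfrac12a,\qquad c_i:=\partial_jA_{ij},\qquad \tilde b:=b-c,
\]
so that \eqref{FP} formally reads $\partial_tu+\dive(\tilde bu)-\dive(A\nabla u)=0$. We write $L^2_tL^p_x$ for $L^2((0,T);L^p(\R^d))$, and similarly for other spaces. The subscript ``loc'' refers to the space variable only.

\subsection{Distributional and parabolic solutions}
A function $u$ with $u,ub,ua\in L^1_tL^1_{\rm loc}$ is a \emph{distributional solution} if
\[
\int_0^T\!\!\int_{\R^d}u\,(\partial_t\varphi+b\cdot\nabla\varphi+A:\nabla^2\varphi)+\int_{\R^d}u_0\,\varphi(0,\cdot)=0\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\R^d).
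\]
It is \emph{parabolic} if moreover $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$. Our structural assumptions are the following.
\begin{itemize}
\item[(H1)] There is $\alpha\in(0,1]$ such that $\alpha\,\Id\le A\le\alpha^{-1}\Id$ a.e.
\item[(H2)] There is a nonnegative $\Lambda\in L^1(0,T)$ such that $\dive\tilde b\ge-\Lambda(t)$ in distributions.
\end{itemize}
Uniqueness of parabolic solutions is studied in \cite{F08,LBL,BCC}. Distributional solutions need not be parabolic, even for $a=\Id$, see \cite{MS}; further non-uniqueness results for rough drifts are in \cite{MoSo,CL}. One therefore asks when the two notions agree.

The Regularity Theorem of Bonicatto, Ciampa and Crippa \cite[Theorem 1.2]{BCC} states that a distributional solution $u\in L^\infty_tL^q_x$ belongs to $L^2_tH^1_{\rm loc}$ if $b\in L^2_tL^p_x$, $a\in L^2_tW^{1,p}_x$ is uniformly elliptic, $\dive a$ is bounded, (H2) holds, and
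\begin{equation}\label{old}
\frac1p+\frac1q\le\frac12 .
\end{equation}
(We read the assumption on $a$ locally, since an elliptic matrix is not in $L^p(\R^d)$ for $p<\infty$.) The same range appears in \cite{BCC2} for constant diffusion, and in the uniqueness theorem of Trevisan \cite{T} for Sobolev matrices which are Lipschitz in time. For stationary equations with VMO matrices, an $H^1_{\rm loc}$ regularity result is proved in \cite{Lee}.

\subsection{The optimal range}
Condition \eqref{old} makes $(|b|+|\nabla a|)^2|u|^2$ locally integrable. We show that the correct exponents are those which make $(|b|+|\nabla a|)^2|u|$ locally integrable.

\begin{thm}\label{main}
Let $1<q\le\infty$ and $2\le p\le\infty$ satisfy
\begin{equation}\label{new}
\frac2p+\frac1q\le1 .
\end{equation}
Assume {\rm(H1)}, {\rm(H2)}, $b\in L^2_tL^p_x$ and $a\in L^2_tW^{1,p}_{\rm loc}$. Then for every $u_0\in L^q(\R^d)$ there is exactly one distributional solution $u\in L^\infty_tL^q_x$ of \eqref{FP}. If $q\ge2$, then $u\in L^2_tH^1_{\rm loc}$. If $u_0\in L^2\cap L^q(\R^d)$, then $u$ is parabolic.
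\end{thm}

For $q=2$, for instance, $p=4$ replaces $p=\infty$. The boundedness of $\dive a$ is not needed. On the other hand we assume that $a$ is bounded, as is done in \cite{F08,T} but not in \cite[Theorem 1.2]{BCC}; see Remark \ref{unbounded}. The quantity $\iint|b|^2u$ is known to control regularity and uniqueness of \emph{nonnegative} solutions when $a$ is constant or Lipschitz in space, see \cite{Por} and \cite[Chapters 7 and 9]{BKRS}.

The range \eqref{new} cannot be enlarged, and the diffusion matrix alone is responsible for this.

\begin{thm}\label{sharp}
Let $p,q\in[1,\infty]$ satisfy $2/p+1/q>1$. There exist $a\in L^2_tW^{1,p}_{\rm loc}$ satisfying {\rm(H1)}, a drift $b\in L^2_tL^p_x$, and a distributional solution $u\in L^\infty_t(L^1_x\cap L^q_x)$ of \eqref{FP} with $u_0=0$, such that $u\notin L^2_tH^1_{\rm loc}$. Moreover:
\begin{itemize}
\item[(a)] for every $d\ge1$ one can take $\tilde b=0$;
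\item[(b)] if $d\ge3$ one can take $b=0$ and $\dive a=0$;
\item[(c)] if $d\ge3$ and $p<3$ one can take $b=0$, $\dive a=0$ and $a$ independent of time.
\end{itemize}
\end{thm}

The examples in (b) satisfy all the assumptions of \cite[Theorem 1.2]{BCC} other than \eqref{old}. Their ellipticity constant depends on $p$ and $q$.

\subsection{Diffusion matrices without a gradient}
Let $B_R(x):=x+(-R,R)^d$, and denote by $f_B$ the average of $f$ on $B$. For $\eta>0$ define
\[
\omega_\eta(t,x):=1\vee\sup\Big\{\frac1R:\ x\in B=B_R(y),\ \ \fint_B|a(t,\cdot)-a(t,\cdot)_B|>\eta\Big\}.
\]
Thus the mean oscillation of $a$ around $x$ is at most $\eta$ below the scale $1/\omega_\eta$. Consider the condition
\begin{itemize}
\item[(H3)] $\dive a\in L^2_tL^p_{\rm loc}$, and $\omega_\eta\in L^2_tL^p_{\rm loc}$ for every $\eta>0$.
\end{itemize}
It holds if $a\in L^2_tW^{1,p}_{\rm loc}$ with $p>1$. Indeed, Poincar\'e's inequality gives $\omega_\eta\le1+C\eta^{-1}M|\nabla a|$, where $M$ is the local maximal function. The requirement on $\omega_\eta$ also holds in the following cases.
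\begin{itemize}
\item The matrix is VMO in $x$, uniformly in $t$. Then $\omega_\eta$ is bounded.
\item The matrix is in $L^{2/s}_tW^{s,p/s}_{\rm loc}$ for some $0<s<1$, with $p<\infty$. Then H\"older's inequality gives $\omega_\eta^p\le1+C_\eta\int_{B_2(x)}|a(t,y)-a(t,x)|^{p/s}|x-y|^{-d-p}\,dy$.
\end{itemize}

\begin{thm}\label{general}
Theorem \ref{main} remains true if the assumption $a\in L^2_tW^{1,p}_{\rm loc}$ is replaced by {\rm(H3)}.
\end{thm}

The main step is the following local result, which does not use (H2). The range \eqref{old} corresponds to $r\ge2$, and the range \eqref{new} to $r\ge p'$.

\begin{thm}\label{sobolev}
Let $1/r=1/p+1/q\in(0,1)$. Assume {\rm(H1)}, {\rm(H3)} and $b\in L^2_tL^p_{\rm loc}$. Then every distributional solution $u\in L^\infty_tL^q_{\rm loc}$ belongs to $L^2((t_0,T);W^{1,r}_{\rm loc}(\R^d))$ for all $t_0>0$. If $u_0=0$, one can take $t_0=0$.
\end{thm}

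Instead of commutators we use the sharp function method of Krylov \cite{K07}. The matrix may have large oscillation at arbitrarily small scales. On the boxes where this happens we bound the \emph{mean} of $\nabla u$ by $\omega_\eta|u|$, and on the others we bound its oscillation. That bounds on a solution can compensate for a low Sobolev exponent of the coefficients is also the theme of \cite{GP}, for elliptic variational problems.

The solutions in Theorem \ref{sharp} are pathological in the sense of Serrin \cite{S}. For merely measurable coefficients, related one-dimensional examples are in \cite{K16,DL}. As in \cite{LST}, where the matrix is not constrained, we iterate a construction which reproduces a polynomial on smaller cells. Here the matrix must also have the right Sobolev regularity and, in (b) and (c), be divergence-free. We achieve this with a compactly supported variant of the Mikado tubes of \cite{DS}, and we obtain the singular solution from the Fredholm alternative.

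\subsection{Structure of the paper}
Section 2 contains the gradient estimate. Theorems \ref{sobolev}, \ref{general} and \ref{main} are proved in Section 3, and Theorem \ref{sharp} in Section 4. We write $w^\delta$ for the convolution in space with a standard even mollifier supported in $B_\delta(0)$, and we set $\cL:=\partial_t-\dive(A\nabla\,\cdot\,)$. For \emph{energy solutions} of $\cL$, that is, those of class $L^2_tH^1_x$, we freely use the classical theory \cite{LSU}: solvability, the maximum principle, and the Caccioppoli and De Giorgi--Nash--Moser estimates.

\section{Gradient estimates}
In this section $1<r<\infty$, $H:=(-\infty,0)\times\R^d$ and $X:=L^2((-\infty,0);L^r(\R^d))$. A \emph{box} is the product of an interval and a cube. We set
\[
\cM_\sigma f(z):=\sup\Big\{\Big(\fint_Q|f|^\sigma\Big)^{1/\sigma}:\ Q\subset H\text{ is a box containing }z\Big\}.
\]
The operator $\cM_1$ is dominated by the composition of the maximal functions in $t$ and in $x$. By the vector-valued maximal inequality \cite{FS71,Bag}, $\cM_\sigma$ is therefore bounded on $X$ for $1\le\sigma<\min\{2,r\}$.

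\subsection{A variant of the Fefferman--Stein inequality}
Fix $\theta\in(0,1]$. A \emph{dyadic box} of size $\rho\in2^{\mathbb Z}$ is a product $I\times B$, where $B$ is a dyadic cube of side $2\rho$ and $I=\theta\rho^2(-j-1,-j)$ for an integer $j\ge0$. It has $2^{d+2}$ children of size $\rho/2$. The following lemma adapts the good-$\lambda$ argument of \cite{FS72}.

\begin{lem}\label{FS}
Let $f,h\in X$, with $f$ vector valued and $h\ge0$. Assume that every dyadic box $Q$ satisfies at least one of the conditions
\[
{\rm(i)}\ \ \fint_Q|f-f_Q|\le\inf_Qh,\qquad\qquad{\rm(ii)}\ \ |f_{Q'}|\le\inf_Qh\ \text{ for every child $Q'$ of $Q$}.
\]
Then $\|f\|_X\le C\|h\|_X$, where $C$ depends only on $d$ and $r$.
\end{lem}

\begin{proof}
Let $f^*(z):=\sup_{Q\ni z}|f_Q|$, over dyadic boxes, so that $|f|\le f^*\le\cM_1f$ a.e. The set $\Omega_\lambda:=\{f^*>\lambda\}$ is the disjoint union of the maximal dyadic boxes $Q'$ with $|f_{Q'}|>\lambda$. Let $Q'$ be one of them, let $Q$ be its parent, and suppose that $h\le\gamma\lambda$ at some point of $Q'$, where $0<\gamma<1$. Then (ii) fails for $Q$, so (i) holds. Since $|f_Q|\le\lambda$, each maximal box $Q''\subset Q'$ of $\Omega_{2\lambda}$ satisfies $\lambda|Q''|\le\int_{Q''}|f-f_Q|$. Hence $|\Omega_{2\lambda}\cap Q'|\le2^{d+2}\gamma|Q'|$.

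Let $\varphi\ge0$ be in the dual space $X'$ and fix $1<\sigma<\min\{2,r'\}$. H\"older's inequality on each $Q'$ gives
\[
\int_{\Omega_{2\lambda}}\varphi\le\int_{\{h>\gamma\lambda\}}\varphi+C\gamma^{1/\sigma'}\int_{\Omega_\lambda}\cM_\sigma\varphi .
\]
We integrate in $\lambda$ and take the supremum over $\|\varphi\|_{X'}\le1$. This gives $\frac12\|f^*\|_X\le\gamma^{-1}\|h\|_X+C\gamma^{1/\sigma'}\|f^*\|_X$, and it suffices to choose $\gamma$ small.
\end{proof}

\subsection{The main estimate}
We need two classical facts about $\bar\cL:=\partial_t-\bar A(t):\nabla^2$, where $\bar A$ is measurable, independent of $x$, and satisfies (H1). Let $J=(t_1-R^2,t_1)$ and $Q_R=J\times B_R$. Let $\cG v$ be the Duhamel solution of $\bar\cL w=v\one_{Q_R}$ in $J\times\R^d$ with zero initial datum. For $1<s<\infty$ one has \cite[Chapter 4]{K08}
\begin{equation}\label{CZ}
\|\nabla^j\cG v\|_{L^s(J\times\R^d)}\le CR^{2-j}\|v\|_{L^s(Q_R)},\qquad j=0,1,2 .
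\end{equation}
Moreover, the fundamental solution of $\bar\cL$ is an explicit Gaussian, so an integrable solution of $\bar\cL v=0$ in $J\times B_{R/2}$ satisfies
\begin{equation}\label{interior}
R|\nabla v|+R^2|\partial_tv|\le C\fint_{J\times B_{R/2}}|v|\qquad\text{in }(t_1-R^2/16,t_1)\times B_{R/4}.
\end{equation}
The constants depend only on $d,\alpha,s$.

\begin{prop}\label{key}
There exist $\eta,C>0$, depending only on $d,r,\alpha$, with the following property. Let $A$ satisfy {\rm(H1)} in $H$, let $1/p+1/q=1/r$, and let $F,g\in X$. Let $u\in L^\infty_tL^q_x$ vanish outside $(-T,0)\times B_L$ and solve
\[
\partial_tu-\partial_{ij}(A_{ij}u)=\dive F+g\qquad\text{in }\cD'(H).
\]
Then, if the right-hand side is finite,
\[
\|\nabla u\|_X\le C\Big(\|F\|_X+\|g\|_X+\big\|\omega_\eta+|c|\big\|_{L^2((-T,0);L^p(B_{L+1}))}\|u\|_{L^\infty_tL^q_x}\Big).
\]
\end{prop}

\begin{proof}
Since $\nabla u$ is not yet known to be a function, we fix $0<\delta<1/3$ and work with
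\[
\cD w:=\Big(\nabla w^\delta,\frac{w-w^\delta}\delta\Big),\qquad f=(f_1,f_2):=\cD u .
\]
Note that
\begin{equation}\label{Dbound}
\|\cD w\|_{L^s(\R^d)}\le C\min\big\{\|\nabla w\|_{L^s(\R^d)},\ \delta^{-1}\|w\|_{L^s(\R^d)}\big\}.
\end{equation}
Set
\[
U(t,x):=|u(t,x)|+\fint_{B_{3\delta}(x)}|u(t,\cdot)|,\qquad W:=(\omega_\eta+|c|)U+|F|+|g| .
\]
Then $|u^\delta|+\delta|f|\le CU$, and in particular $f\in X$. It suffices to prove that $\|f\|_X\le C\|W\|_X$ uniformly in $\delta$. Since $u=u^\delta+\delta f_2$, for any bounded $\bar A(t)$ and $E:=A-\bar A$ we have
\begin{equation}\label{frozen}
\partial_tu-\bar A:\nabla^2u=\dive(Ef_1+cu^\delta+F)+\delta\,\partial_{ij}(E_{ij}f_2)+g .
\end{equation}

Fix $1<s<\sigma<\min\{2,r\}$ and $0<\e\le1/4$. We will choose $\theta$ and $\eta$, depending on $\e$, so that Lemma \ref{FS} applies with
\begin{equation}\label{h}
h=C\e\,\cM_\sigma f+C_\e\,\cM_\sigma W,
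\end{equation}
where $C$ is independent of $\e$ and no constant depends on $\delta$. For small $\e$ the first term is absorbed, and the proposition follows.

\medskip
\emph{Step 1. Bad times.} Let $\gamma,\eta\in(0,1)$ be chosen later. Let $Q=I\times B_\rho$ be a dyadic box and $t_1:=\sup I$. The cubes $B_{2\rho},B_{2\delta},B_R,\dots$ below are concentric with $B_\rho$, and maximal functions are evaluated at an arbitrary point of $Q$. Put
\[
R:=\rho/\e\quad\text{if }\rho/\e\le\gamma\delta,\qquad\qquad R:=2\rho/(\e\gamma)\quad\text{otherwise}.
\]
In the first case $R\le\gamma\delta$, and in the second $R\ge2\delta$. Let $J$ and $Q_R$ be as above. If $R\le1$, let $Z$ be the set of $t\in J$ for which the mean oscillation of $a(t,\cdot)$ on $B_R$ exceeds $\eta$. If $R>1$, let $Z:=J$. By the definition of $\omega_\eta$,
\begin{equation}\label{bad}
U\le RW\qquad\text{on }Z\times B_R .
\end{equation}

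\emph{Step 2. If $R>1$ or $|Z\cap I|>\eta R^2$, then {\rm(ii)} holds.}
Let $Q'=I'\times B'$ be a child of $Q$. Let $\psi\in C_c^\infty(B')$ be a rescaled copy of a cut-off depending only on $\e$, with $\fint_{B'}|1-\psi|^{\sigma'}\le\e^{\sigma'}$. Set
\[
m(t):=\fint_{B'}f\psi=\int u\,k,\qquad k:=\frac1{|B'|}\Big(-\nabla\psi^\delta,\frac{\psi-\psi^\delta}\delta\Big).
\]
Then $|f_{Q'}-\fint_{I'}m|\le C\e\cM_\sigma f$.

If $\delta\le\rho$, then $k$ is supported in $B_{2\rho}$ and $|\nabla^jk|\le C_\e\rho^{-d-1-j}$ for $j\le2$. If $\delta>\rho$, then $k=k_1+k_2$, where $k_1$ is supported in $B_\rho$ with $|\nabla^jk_1|\le C_\e\delta^{-1}\rho^{-d-j}$, and $k_2$ is supported in $B_{2\delta}$ with $|\nabla^jk_2|\le C_\e\delta^{-d-1-j}$. In both cases $|m(t)|\le C_\e\rho^{-1}\fint_{B_{2\rho}}U(t,\cdot)$. By \eqref{bad},
\begin{equation}\label{mbad}
|m(t)|\le C_\e\frac R\rho\fint_{B_{2\rho}}W(t,\cdot)\qquad\text{for a.e. }t\in Z .
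\end{equation}
If $R>1$, we average \eqref{mbad} over $I'$ and obtain (ii).

If $R\le1$, we test \eqref{frozen} against $k$, with $\bar A=0$. The bounds on $k$ give
\[
\int_I|m'|\le C_\e\frac{|I|}{\rho^2}\,\cM_1(|f|+W)=C_\e\,\theta\,\cM_1(|f|+W).
\]
This constant $C_\e$ depends only on $d$, $\alpha$ and the cut-off, and we fix $\theta$ so that $C_\e\theta\le\e$. We then average \eqref{mbad} over $Z\cap I$, which has measure at least $\eta|I|$, and get
\[
\sup_I|m|\le\e\,\cM_1(|f|+W)+\frac{C_\e}{\gamma\eta}\,\cM_1W .
\]
This gives (ii) with $h$ as in \eqref{h}, since $\gamma$ and $\eta$ will be determined by $\e$.

\medskip
\emph{Step 3. If $R\le1$ and $|Z\cap I|\le\eta R^2$, then {\rm(i)} holds.}
There may still be many bad times in $J\setminus I$. We remove them with the Lipschitz cut-off
\[
\zeta(t):=\min\Big\{1,\Big(2-\frac{|Z\cap(t,t_1)|}{\eta R^2}\Big)^+\Big\}.
\]
It satisfies $\zeta=1$ on $I$, $|\zeta'|\le\one_Z/(\eta R^2)$ and $|Z\cap\{\zeta>0\}|\le2\eta R^2$. Take $\bar A(t):=A(t,\cdot)_{B_R}$ in \eqref{frozen}. Then $E$ is bounded and $\fint_{Q_R}\zeta|E|\le C\eta$. Write $[v]:=(\fint_{Q_R}|v|^s)^{1/s}$ and $\nu:=1/s-1/\sigma$. H\"older's inequality and \eqref{bad} give
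\begin{equation}\label{small}
\big[\zeta|E||f|\big]\le C\eta^\nu\cM_\sigma f,\qquad R\,[\zeta'U]\le\eta^{-1}\cM_\sigma W .
\end{equation}
We now construct a small $e$ such that $\bar\cL(\zeta f-e)=0$ in $J\times B_{R/2}$.

If $R\ge2\delta$, we take
\[
e:=\cD\Big(\dive\cG\big(\zeta(Ef_1+cu^\delta+F)\big)+\delta\,\partial_{ij}\cG(\zeta E_{ij}f_2)+\cG(\zeta g+\zeta'u)\Big).
\]
Use the second bound in \eqref{Dbound} for the middle term and the first bound for the other two. Together with \eqref{CZ} and \eqref{small}, this gives
\begin{equation}\label{e1}
[e]\le C\eta^\nu\cM_\sigma f+C\eta^{-1}\cM_\sigma W .
\end{equation}

If $R\le\gamma\delta$, we apply $\cD$ to \eqref{frozen} first. The operator $\delta\cD$ is the sum of $w\mapsto(0,w)$ and of a convolution with a smooth kernel at scale $\delta$. Hence $\bar\cL(\zeta f)=\partial_{ij}V^2_{ij}+\partial_iV^1_i+V^0$, where, on $Q_R$,
\[
|V^2|\le\zeta|E||f|,\qquad|V^1|\le\frac C\delta(|f|+W),\qquad|V^0|\le\frac C\delta(W+|\zeta'|U)+\frac C{\delta^2}\fint_{B_{2\delta}}(|f|+W).
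\]
We take $e:=\partial_{ij}\cG V^2_{ij}+\partial_i\cG V^1_i+\cG V^0$. By \eqref{CZ} and \eqref{small},
\begin{equation}\label{e2}
[e]\le C(\eta^\nu+\gamma)\cM_\sigma f+C\eta^{-1}\cM_\sigma W .
\end{equation}

In both cases we apply \eqref{interior} to $\zeta f-e$. Since $\rho/R\le\e$ and $\zeta=1$ on $I$,
\[
\fint_Q|f-f_Q|\le C\e\,\cM_\sigma f+C\theta^{-1}(R/\rho)^{d+2}\,[e].
\]
The term with $\gamma$ appears only in \eqref{e2}, where $R/\rho=1/\e$. So we first choose $\gamma$ with $\theta^{-1}\e^{-d-2}\gamma\le\e$, and then $\eta$ with $\theta^{-1}(2/(\e\gamma))^{d+2}\eta^\nu\le\e$. Now \eqref{e1} and \eqref{e2} give (i) with $h$ as in \eqref{h}.
\end{proof}

\section{The Regularity Theorems}

\subsection{Sobolev regularity}
\begin{proof}[Proof of Theorem \ref{sobolev}]
For smooth $\chi$ one has
\begin{equation}\label{cut}
\partial_t(\chi u)-\partial_{ij}(A_{ij}\chi u)=-\dive(2uA\nabla\chi+\chi ub)+u\,(\partial_t\chi+A:\nabla^2\chi+b\cdot\nabla\chi).
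\end{equation}
Let $\chi$ have bounded support and vanish near $t=0$; the latter is not needed if $u_0=0$. Extend $u$ by $0$ and $A$ by $\Id$ to negative times. Then \eqref{cut} holds in $(-\infty,T)\times\R^d$, with data in $L^2_tL^r_x$. Proposition \ref{key} applies after a translation in time.
\end{proof}

The same estimate applies to the adjoint equation without drift.

\begin{lem}\label{dual}
Assume {\rm(H1)} and {\rm(H3)} with $2\le p<\infty$. Given $\psi\in C_c^\infty((0,T)\times\R^d)$, let $\phi$ be the energy solution of $-\partial_t\phi-\dive(A\nabla\phi)=\psi$ with $\phi(T)=0$. Then, for every $L$,
\[
\|\phi\|_\infty+\|\nabla\phi\|_{L^2((0,T);L^p(B_L))}\le C_L\|\psi\|_\infty ,
\]
where $C_L$ does not depend on $\psi$.
\end{lem}

\begin{proof}
The maximum principle gives $\|\phi\|_\infty\le T\|\psi\|_\infty$. After reversing time, $\phi$ solves \eqref{FP} with $b=c$, source $\psi$ and zero datum. Localize as in \eqref{cut} and use Proposition \ref{key} with $q=\infty$ and $r=p$.
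\end{proof}

\subsection{Uniqueness and parabolic regularity}
Under \eqref{new}, the two gradients just estimated are in duality. This yields a Kato inequality.

\begin{lem}\label{kato}
Under the assumptions of Theorem \ref{general}, let $u\in L^\infty_tL^q_x$ be a distributional solution with $u_0=0$. Then for every nonnegative $\chi\in C_c^\infty(\R^d)$ and a.e.\ $t$,
\begin{equation}\label{katoineq}
\int\chi\,|u(t)|\le\int_0^t\!\!\int|u|\,(A:\nabla^2\chi+b\cdot\nabla\chi).
\end{equation}
\end{lem}

\begin{proof}
Only local integrability is used in this proof, so we may lower $p$ to $2q'$. Then $1/p+1/q=1/p'$, and $u\in L^2_tW^{1,p'}_{\rm loc}$ by Theorem \ref{sobolev}. Hence $\dive(Au)=A\nabla u+cu$, and $v:=\chi u$ solves
\[
\cL v+\dive(\tilde bv)=g:=-2A\nabla u\cdot\nabla\chi-u\dive(A\nabla\chi)+u\,\tilde b\cdot\nabla\chi,\qquad v(0)=0,
\]
with $g\in L^1_{t,x}$. Let $B$ be a cube containing $\operatorname{supp}\chi+B_1(0)$.

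\emph{Step 1. Truncation.} Let $T_kv$ be the truncation of $v$ at the levels $\pm k$, and set $w:=v-T_kv$. For $\delta<1$ put $\mu_\delta:=-\dive(\tilde b^\delta w^\delta)$. By (H2) we have $|\dive\tilde b^\delta|\le\dive\tilde b^\delta+2\Lambda$. Multiplying by $|w^\delta|$ and integrating by parts, we find
\[
\|\mu_\delta\|_{L^1_{t,x}}\le\e_k:=2\|\tilde b\|_{L^2_tL^p(B)}\|\nabla w\|_{L^2_tL^{p'}_x}+2\int_0^T\Lambda(t)\|w(t)\|_{L^1}\,dt .
\]
By dominated convergence $\e_k\to0$ as $k\to\infty$.

\emph{Step 2. Approximation by energy solutions.} Take $g_\delta\in L^1_{t,x}\cap L^2_{t,x}$ converging to $g$ in $L^1_{t,x}$. Since $\tilde b\,T_kv$ and $\mu_\delta$ are in $L^2_{t,x}$, there is an energy solution $v_\delta$ of
\[
\cL v_\delta=-\dive(\tilde b\,T_kv)+\mu_\delta+g_\delta,\qquad v_\delta(0)=0 .
\]
Let $\psi$ and $\phi$ be as in Lemma \ref{dual}. Testing the equation for $v$ against $\phi^\tau$, we get
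\[
\iint v\psi^\tau+\iint\big(A\nabla v\cdot\nabla\phi^\tau-\nabla v\cdot(A\nabla\phi)^\tau\big)=\iint(v\,\tilde b\cdot\nabla\phi^\tau+g\phi^\tau).
\]
Here $\nabla v$ and $v\tilde b$ are in $L^2_tL^{p'}_x$, while $\nabla\phi\in L^2_tL^p_{\rm loc}$ and $\phi$ is bounded. So we can let $\tau\to0$, and the second integral vanishes in the limit. Subtracting the result from the standard duality identity for $v_\delta$, we obtain
\[
\iint(v_\delta-v)\psi=\iint(\tilde b^\delta w^\delta-\tilde bw)\cdot\nabla\phi+\iint(g_\delta-g)\phi .
\]
Since $\tilde b^\delta w^\delta\to\tilde bw$ in $L^2_tL^{p'}_x$, Lemma \ref{dual} shows that the right-hand side is $o(1)\|\psi\|_\infty$. Hence $v_\delta\to v$ in $L^1_{t,x}$ as $\delta\to0$, for fixed $k$.

\emph{Step 3. Renormalization.} Let $\beta\in C^2(\R)$ be even and convex, with $\beta(0)=0$, $\beta''\le2/\e$, and $\beta'=\operatorname{sign}$ outside $(-\e,\e)$. Testing the equation for $v_\delta$ against $\beta'(v_\delta)$ and using Young's inequality gives
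\[
\int\beta(v_\delta(t))\le\frac1{4\alpha}\iint\beta''(v_\delta)\,|\tilde b|^2|T_kv|^2+\e_k+\int_0^t\!\!\int g_\delta\,\beta'(v_\delta).
\]
Let $\delta\to0$ along a subsequence. By dominated convergence, the first term on the right tends to a limit which is at most $C\e\|\tilde b\|^2_{L^2((0,T)\times B)}$. Letting $k\to\infty$ and $\e\to0$, we get $\int|v(t)|\le\int_0^t\!\int g\operatorname{sign}v$. Since $g=0$ a.e.\ on $\{\chi=0\}$,
\[
g\operatorname{sign}v=-2A\nabla|u|\cdot\nabla\chi-|u|\dive(A\nabla\chi)+|u|\,\tilde b\cdot\nabla\chi .
\]
An integration by parts gives \eqref{katoineq}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
It suffices to prove Theorem \ref{general}.

\emph{Uniqueness.} Let $u_0=0$. By approximation, \eqref{katoineq} holds for $\chi_R:=\exp(-\sqrt{1+|x/R|^2})$, $R\ge1$. These weights satisfy $|\nabla\chi_R|\le\chi_R/R$ and $|\nabla^2\chi_R|\le C\chi_R$. Put $\lambda(t):=\|b(t)\|_{L^p}$. Since $p\ge q'$, we have $\|b\one_{\{|b|>\lambda(t)\}}\|_{L^{q'}}\le\lambda(t)$. Hence $y_R(t):=\int\chi_R|u(t)|$ satisfies
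\[
y_R(t)\le C\int_0^t(1+\lambda)\,y_R+\frac1R\|\lambda\|_{L^1}\|u\|_{L^\infty_tL^q_x}.
\]
Gronwall's lemma gives $y_R\le C/R$. Letting $R\to\infty$, we conclude that $u=0$.

\emph{Existence and regularity.} It remains to construct one solution with the stated properties, which is done by the usual approximation. Extend $A$ by $\Id$ and $b$ by $0$ outside $(0,T)$, and mollify them in space and time. This preserves (H1) and (H2), with the same $\alpha$ and $\|\Lambda\|_{L^1}$. Cut off and mollify $u_0$. The classical solutions $u_n$ satisfy
\[
\|u_n\|_{L^\infty_tL^m_x}\le e^{\|\Lambda\|_{L^1}}\|u_0\|_{L^m}\quad(1\le m\le\infty),\qquad\|\nabla u_n\|_{L^2_{t,x}}\le C\|u_0\|_{L^2},
\]
as one sees by testing against $|u_n|^{m-2}u_n$. Any weak-$*$ limit in $L^\infty_tL^q_x$ is a distributional solution, and it is parabolic if $u_0\in L^2$. If $u_0$ is bounded, testing against $\chi^2u_n$ with $\chi\in C_c^\infty(\R^d)$ gives
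\[
\iint\chi^2|\nabla u_n|^2\le C_\chi\|u_0\|^2_\infty\Big(1+\int_0^T\!\!\int_{\operatorname{supp}\chi}|\tilde b_n|\Big),
\]
so the limit is in $L^2_tH^1_{\rm loc}$. Finally, if $q\ge2$, then $u_0$ is the sum of a function in $L^q\cap L^2$ and one in $L^q\cap L^\infty$. We conclude by linearity.
\end{proof}

\begin{rem}\label{unbounded}
We do not know whether the upper bound in (H1) can be removed from Theorem \ref{main}. In the range \eqref{old} it is not needed for local regularity, and neither are (H2) and the bound on $\dive a$. This follows from the argument of \cite{BCC}. One has $\cL u^\delta=\dive G_\delta$, where the commutator $G_\delta=\dive(Au)^\delta-A\nabla u^\delta-(bu)^\delta$ is bounded in $L^2_tL^2_{\rm loc}$. Since $|A|u^2\in L^1_tL^1_{\rm loc}$, it suffices to test against $\chi^2u^\delta$.
\end{rem}

\section{Optimality of the exponents}

\subsection{A self-similar construction}
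Let $\cQ:=(-1,1)\times\{|x|<1\}$ and $D:=d+2$. A \emph{similarity of radius $\rho$} is a map $S(t,x)=(t_0+\rho^2t,\,x_0+\rho Ox)$ with $O$ orthogonal. We consider two models.
\begin{itemize}
\item[(I)] $d\ge1$, $P:=x_1$, and $\cN$ is the space of constants.
\item[(II)] $d=3$, $P:=\frac12x_3^2-\frac14(x_1^2+x_2^2)$, and $\cN$ is the space of affine functions of $x$.
\end{itemize}
Model (II) also has a \emph{stationary version}. There the time variable is dropped everywhere, $D:=3$, and mixed norms are read as norms in space.

A smooth pair $(A,\phi)$ is \emph{admissible} if $A$ is symmetric and positive definite,
\begin{equation}\label{adj}
\partial_t\phi+\dive(A\nabla\phi)=0,
\end{equation}
and, in model (II), $\dive A=0$. Adding an element of $\cN$ to $\phi$ preserves admissibility. A \emph{modification} of a harmonic function $h(x)$ in an open set is an admissible pair which equals $(\Id,h)$ outside a compact subset of that set.

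\begin{defn}
A \emph{generator} consists of a modification $(A_1,\phi_1)$ of $P$ in $\cQ$, a number $\kappa\in(0,1)$, and finitely many similarities $S_j$ of radii $\rho_j<\kappa$. We require that the \emph{cells} $S_j(\overline\cQ)$ are disjoint subsets of $\cQ$, and that
\[
A_1\circ S_j=\Id,\qquad\phi_1\circ S_j-\kappa P\in\cN\qquad\text{in a neighbourhood of }\overline\cQ .
\]
Put $\theta:=(\kappa\sum_j\rho_j^{D-2})^{-1}$. For functions $v$ supported in $\overline\cQ$, let $\mathsf a_p$ be the norm of the operator $v\mapsto\sum_j\rho_j^{-1}v\circ S_j^{-1}$ in $L^2_tL^p_x$. Let $\mathsf u_q$ be the norm of $\Sigma v:=\theta\sum_jv\circ S_j^{-1}$ in $L^\infty_tL^q_x$.
\end{defn}

In the stationary version,
\begin{equation}\label{normsstat}
\mathsf a_p^p=\sum_j\rho_j^{3-p},\qquad\mathsf u_q=\Big(\kappa\sum_j\rho_j\Big)^{-1}\Big(\sum_j\rho_j^3\Big)^{1/q}.
\end{equation}
In the time-dependent case we use $N$ disjoint time intervals, each shared by $M$ cells of the same radius $\rho$. Then
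\begin{equation}\label{normstime}
\mathsf a_p^2=N(M\rho^d)^{2/p},\qquad\mathsf u_q=(\kappa N)^{-1}(M\rho^d)^{-1/q'}.
\end{equation}

\begin{prop}\label{selfsim}
Let $1/p+1/q\le1$, and suppose that there is a generator with $\mathsf a_p<1$ and $\mathsf u_q<1$. Then there is a matrix $A$ satisfying {\rm(H1)}, equal to $\Id$ outside $\cQ$, with $\nabla A\in L^2_tL^p_x$, and divergence-free in model {\rm(II)}. There are also $f\in L^\infty$ and $U\in L^\infty_tL^q_x$, both supported in $\overline\cQ$, such that $U\notin L^2_tH^1_x$ and
\begin{equation}\label{veryweak}
-\int U\,\big(\partial_t\varphi+\dive(A\nabla\varphi)\big)=\int f\varphi\qquad\text{for all smooth }\varphi .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. The matrix.} Let $O_j$ be the orthogonal part of $S_j$. Define
\[
A_{n+1}:=A_1+\sum_jO_j\big((A_n-\Id)\circ S_j^{-1}\big)O_j^T,\qquad\phi_{n+1}:=\phi_1+\kappa\sum_j(\phi_n-P)\circ S_j^{-1}.
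\]
Outside the cells this pair equals $(A_1,\phi_1)$. Near each cell it is a rescaled copy of $(A_n,\phi_n)$, up to $\cN$. So it is a modification of $P$ in $\cQ$, with the same ellipticity bounds as $A_1$.

Since $\sum_j\rho_j^D<1$, the matrices $A_n$ converge a.e.\ to some $A$. Since $\mathsf a_p<1$, we have $\nabla A\in L^2_tL^p_x$. Since $\kappa<1$, the functions $\phi_n$ converge uniformly to some $\phi$, which by Caccioppoli's inequality is a local energy solution of \eqref{adj}. In a neighbourhood of $\overline\cQ$,
\begin{equation}\label{ss}
A\circ S_j=O_jAO_j^T,\qquad\phi\circ S_j-\kappa\phi\in\cN .
\end{equation}
Also $\phi\notin\cN$, because $\phi=P$ near $\partial\cQ$.

\emph{Step 2. The source.} Let $\cH$ be the space of local energy solutions of \eqref{adj} in $\cQ$ which belong to $L^1(\cQ)$. On compact subsets, their H\"older and energy norms are controlled by the $L^1(\cQ)$ norm. Hence $\cH$ is closed in $L^1(\cQ)$. Define
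\[
\cT v:=\theta\sum_j\rho_j^{D-2}\,v\circ S_j .
\]
By \eqref{ss}, if $v\in\cH$ then $\cT v$ solves \eqref{adj} in a neighbourhood of $\overline\cQ$. The operator $\cT:\cH\to\cH$ is compact, $\cT\cN\subset\cN$, and $\cT\phi-\phi\in\cN$. Thus $1$ is an eigenvalue of $\cT$ on $\cH/\cN$, and by the Fredholm alternative it is an eigenvalue of the adjoint. The Hahn--Banach theorem gives $f\in L^\infty(\cQ)$, which we extend by zero, such that
\begin{equation}\label{eigen}
\int f=0,\qquad\int f\,\cT v=\int fv\ \ \text{for all }v\in\cH,\qquad\int fv\ne0\ \ \text{for some }v\in\cH .
\end{equation}

\emph{Step 3. The singular solution.} Set $f_0:=f$ and $f_{n+1}:=\theta\sum_j\rho_j^{-2}f_n\circ S_j^{-1}$. By \eqref{eigen}, $f_0-f_1$ annihilates $\cH$. Let $w$ be the energy solution of $\cL w=f_0-f_1$ in the whole space which vanishes for $t\le-1$; in the stationary version take the solution in $\dot H^1(\R^3)$. Let $\psi$ be a test function supported outside $\overline\cQ$, and let $v$ be the corresponding solution of the adjoint problem with source $\psi$. Then $v|_\cQ\in\cH$, so $\int w\psi=\int(f_0-f_1)v=0$. Hence $w$ is supported in $\overline\cQ$. It is bounded, because its source is.

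By \eqref{ss} and induction, $\cL(\Sigma^nw)=f_n-f_{n+1}$. Since $\mathsf u_q<1$, the series $U:=\sum_{n\ge0}\Sigma^nw$ converges in $L^\infty_tL^q_x$. Since $\int f=0$, for smooth $\varphi$ we have
\[
\Big|\int f_n\varphi\Big|\le C_\varphi\Big(\theta\sum_j\rho_j^{D-1}\Big)^n\le C_\varphi\Big(\frac{\max_j\rho_j}\kappa\Big)^n\longrightarrow0 .
\]
As $\dive(A\nabla\varphi)\in L^1_tL^{q'}_x$ on $\cQ$, we may sum the equations, and \eqref{veryweak} follows.

If $U$ were in $L^2_tH^1_x$, it would be an energy solution of $\cL U=f$ supported in $\overline\cQ$. Testing against $\cT v$ would give $\int f\,\cT v=0$ for every $v\in\cH$. This contradicts \eqref{eigen}.
\end{proof}

\subsection{A generator in every dimension}
\begin{lem}\label{genI}
If $q>1$ and $1\le p<2q'$, model {\rm(I)} has a generator with $\mathsf a_p,\mathsf u_q<1$.
\end{lem}

\begin{proof}
Let $\chi(x)$ and $\zeta(t)$ be nonnegative cut-offs, supported in $\{|x|<1\}$ and $\{|t|<1\}$, and equal to $1$ on $\{|x|\le\frac12\}$ and $\{|t|\le\frac12\}$. Let $\Theta$ be smooth, convex and Lipschitz, with $\Theta(s)=s^2/2$ on $[-1,1]$. For small $\ell$, choose $\lambda\in C_c^\infty(-1,1)$ with $\lambda'=-1/\ell$ on $[0,\ell]$, and with $|\lambda|\le C$ and $\lambda'\le C$ uniformly in $\ell$. Put
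\[
\Xi:=\gamma\chi(x)\big(\zeta(t)\,\ell\,\Theta(x_1/\ell)+\lambda(t)\big),\qquad\phi_1:=x_1+\partial_1\Xi,\qquad J:=(1-\partial_t\Xi)\,e_1 .
\]
Then $\partial_t\phi_1+\dive J=0$, $\partial_{11}\Xi\ge-C\gamma$ and $\partial_t\Xi\le C\gamma$. Fix $\gamma>0$, independent of $\ell$, so small that $J\cdot\nabla\phi_1>0$. The matrix
\[
A_1:=\Id-\frac{\nabla\phi_1\otimes\nabla\phi_1}{|\nabla\phi_1|^2}+\frac{J\otimes J}{J\cdot\nabla\phi_1}
\]
is positive definite, satisfies $A_1\nabla\phi_1=J$, and equals $\Id$ where $J=\nabla\phi_1$. So $(A_1,\phi_1)$ is a modification of $P$. It equals $(\Id,(1+\gamma/\ell)P)$ in the slab $\{0<t<\ell,\ |x_1|<\ell,\ |x|<\frac12\}$.

Let $n:=\log(1/\ell)$. We place in the slab cells of radius $\rho:=\ell/n$, with $O_j=\Id$. Then $\kappa=(1+\gamma/\ell)\rho\simeq1/n$. There is room for $M\rho^d\simeq\ell$, and for a number of time intervals of order $n^2/\ell$. We use $N\simeq n^2\ell^{-1/q'}$ of them. By \eqref{normstime}, $\mathsf a_p^2\simeq n^2\ell^{2/p-1/q'}$ and $\mathsf u_q\simeq1/n$. Both tend to $0$ as $\ell\to0$.
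\end{proof}

\subsection{Divergence-free generators}
We now work in model (II), with cylindrical coordinates $(r,\vartheta,z)$, so that $P=z^2/2-r^2/4$. The next three lemmas also hold in the stationary version: one simply omits the cut-offs in time. For axisymmetric matrices with $A_{r\vartheta}=A_{z\vartheta}=0$, the condition $\dive A=0$ reads
\begin{equation}\label{cyl}
\partial_r(rA_{rz})+\partial_z(rA_{zz})=0,\qquad A_{\vartheta\vartheta}=\partial_r(rA_{rr})+\partial_z(rA_{rz}).
\end{equation}
The main building block is a thin tube along which the diffusion is very fast. It creates a logarithmic profile down to a scale which is exponentially small in the length of the tube.

\begin{lem}\label{tube}
There is $\gamma>0$ such that the following holds for all $L\ge1$, with $F:=\gamma/\sqrt L$. There is a modification of $P$ in $\{r<2,\ |z|<5L,\ |t|<5L^2\}$ which equals $(\Id,\,P-F\log r+\mathrm{const})$ in
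\[
\{e^{-L}<r<\tfrac12,\ |z|<L,\ |t|<L^2\}.
\]
\end{lem}

\begin{proof}
\emph{Step 1. An explicit family of solutions.} Subscripts on $m,g,J,\phi$ denote derivatives. Let $m_0:=r^2/2$ and $g_0:=r/2$. Given functions $m$ and $g>0$ of $(t,r,z)$, equal to $m_0$ and $g_0$ for large $r$, set
\[
\phi:=P+\int_r^\infty(g-g_0)\,dr',\qquad k:=(mg)_{zz}+r\phi_t,\qquad J:=m\phi_{zz}+\int_0^rk\,dr',
\]
\[
A_{zz}:=\frac{m_r}r,\qquad A_{rz}:=-\frac{m_z}r,\qquad A_{rr}:=\frac J{rg},\qquad A_{\vartheta\vartheta}:=\partial_r(rA_{rr})-m_{zz}.
\]
Then \eqref{cyl} holds. Since $\phi_r=-g$, the $r$ and $z$ components of $rA\nabla\phi$ are $-J-m_z\phi_z$ and $m_zg+m_r\phi_z$. Therefore
\[
r\big(\phi_t+\dive(A\nabla\phi)\big)=r\phi_t-J_r+m_{zz}g+2m_zg_z+m_r\phi_{zz}=0 .
\]
The choice $(m,g)=(m_0,g_0)$ gives $(\Id,P)$. Suppose that for all $(t,z)$
\begin{equation}\label{moments}
\int_0^\infty(m-m_0)\,g\,dr=0,\qquad\int_0^\infty m_0\,(g-g_0)\,dr=0 .
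\end{equation}
Then $\int_0^\infty(mg-m_0g_0)\,dr=0$ and, integrating by parts, $\int_0^\infty r(\phi-P)\,dr=0$. Hence $J=m_0$ and $(A,\phi)=(\Id,P)$ for $r$ beyond the supports of $m-m_0$ and $g-g_0$.

\emph{Step 2. Choice of $m$ and $g$.} Fix the following smooth functions with values in $[0,1]$:
\begin{itemize}
\item a nondecreasing $\mu$, with $\mu(s)=s^2$ on $[0,\frac12]$ and $\mu=1$ on $[1,\infty)$;
\item a cut-off $\chi$, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$;
\item a cut-off $\beta\in C_c^\infty(-2,2)$, with $\beta=1$ on $[-1,1]$.
\end{itemize}
Define
\[
\ell:=\exp\Big(-L\,\beta\Big(\frac zL\Big)\beta\Big(\frac t{L^2}\Big)\Big),\qquad\lambda:=\beta\Big(\frac z{2L}\Big)\beta\Big(\frac t{2L^2}\Big),\qquad\xi:=\lambda\,\chi(r)\,\mu(r/\ell).
\]
The derivatives of $\lambda$ and $\log\ell$ are bounded uniformly in $L$. Near each point, either $\lambda\equiv1$ or $\ell\equiv1$. Take $\eta_1,\eta_2\in C_c^\infty(1,2)$ with disjoint supports and $\int\eta_1g_0=\int\eta_2m_0=1$. With $\tilde m:=m_0+F\xi$, put
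\[
m:=\tilde m+c_1\eta_1,\qquad g:=\frac{\tilde m}r+c_2\eta_2,\qquad c_1:=-F\int_0^1\frac{\xi\tilde m}r\,dr,\qquad c_2:=-\frac F2\int_0^1r\xi\,dr .
\]
Then \eqref{moments} holds. Also $|c_1|+|c_2|\le C(F+F^2L)\le C\gamma$, so $g>0$ for small $\gamma$.

For $|z|<L$ and $|t|<L^2$, the functions $m$ and $g$ depend only on $r$, so $J=m$. If moreover $e^{-L}<r<\frac12$, then $m=rg=m_0+F$. This gives the asserted form of $(A,\phi)$.

For $r<\ell/2$, the function $m=rg$ is $r^2$ times a positive smooth function of $(t,z)$. Hence $\phi$, $A_{zz}$, $A_{rz}/r$, $A_{\vartheta\vartheta}$ and $(A_{rr}-A_{\vartheta\vartheta})/r^2$ are polynomials in $r^2$ with smooth coefficients. So the pair is smooth across the axis.

\emph{Step 3. Positivity.} Constants are now independent of $L$ and $\gamma$. Write $s:=r/\ell$. For $\partial\in\{\partial_t,\partial_z,\partial_z^2\}$ we have
\begin{equation}\label{xi}
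|\partial\xi|\le Cs^2\one_{\{s\le1\}},\qquad\text{and therefore}\qquad\int_0^1|\partial\xi|\,\frac{dr}r\le C .
\end{equation}
It follows that $\partial c_1$, $\partial c_2$, $\phi_t$ and $\phi_{zz}-1$ are $O(F)$.

Let $r\le\frac12$. Here $m=rg=m_0+F\lambda\mu(s)$ is increasing in $r$, and $rm_r+|m_z|\le Cm$. By \eqref{xi},
\[
r|k|\le2m|m_{zz}|+2m_z^2+r^2|\phi_t|\le CF\big(m\,s^2\one_{\{s\le1\}}+r^2\big),\qquad\text{so}\qquad r|k|+\int_0^r|k|\le CFm .
\]
Consequently
\[
A_{rr}=\phi_{zz}+\frac1m\int_0^rk=1+O(F),\qquad r\partial_rA_{rr}=-m_{zz}+\frac{rk}m-\frac{rm_r}{m^2}\int_0^rk=O(F),
\]
and $A_{\vartheta\vartheta}=1+O(F)$. Next, $A_{zz}=1+F\lambda\mu'(s)/(r\ell)\ge1$. Where $\ell\equiv1$ we have $A_{rz}=O(F)$. Where $\lambda\equiv1$ we have
\[
A_{rz}^2\le C\frac{F^2\mu'(s)^2}{\ell^2}=CF\,s\mu'(s)\,\frac{F\mu'(s)}{r\ell}\le CFA_{zz}.
\]
Thus $A$ is positive definite for $r\le\frac12$ if $\gamma$ is small.

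For $\frac12\le r\le2$, the functions $m-m_0$ and $g-g_0$ are $O(\gamma)$, and so are their derivatives appearing in Step 1. Hence $k$, $J-m_0$ and $J_r-r$ are $O(\gamma)$, and $A=\Id+O(\gamma)$.
\end{proof}

To iterate, we must turn the logarithm back into $P$ on a smaller cell. We do this by small steps.

\begin{lem}\label{flex}
Let $H$ be a symmetric, invertible, traceless $3\times3$ matrix. There is $\e>0$ with the following property. Let $h_0,h_1$ be harmonic near $x_0$, with $|\nabla^2h_i(x_0)-H|<\e$. Then in every neighbourhood of $(0,x_0)$ there is a modification of $h_0$ which equals $(\Id,h_1)$ near $(0,x_0)$, up to an element of $\cN$.
\end{lem}

\begin{proof}
We subtract affine functions and rescale. So we may assume that $x_0=0$, that the neighbourhood contains $\cQ$, and that each $h_i-\frac12Hx\cdot x$ is $O(\e)$ in $C^{10}(\{|x|\le1\})$. Choose $\varphi\in C_c^\infty(\{|x|<1\})$, of size $O(\e)$ in $C^{10}$, equal to $h_1-h_0$ for $|x|\le\frac12$, and orthogonal to affine functions.

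On a bounded connected Lipschitz domain, Bogovskii's operator inverts the divergence on test functions with zero mean. It preserves compact support and is bounded in every $H^k$ \cite[Section III.3]{G}. If the datum is orthogonal to affine functions, the resulting field has zero mean, so the operator can be applied twice. After symmetrizing, we get
\[
\varphi=\partial_{kl}S^0_{kl},\qquad\Delta\varphi=\partial_{kl}S^1_{kl},\qquad S^0\in C_c^\infty(\{|x|<1\}),\quad S^1\in C_c^\infty(\{\tfrac14<|x|<1\}),
\]
where $S^0$ and $S^1$ are $O(\e)$ in $C^2$. Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ near $0$. Put $\phi:=h_0+\zeta(t)\varphi$ and $S:=\zeta'S^0+\zeta S^1$. Then $\partial_t\phi+\Delta\phi=\partial_{kl}S_{kl}$.

Let $\epsilon_{ikm}$ be the Levi-Civita symbol. The linear map $Z\mapsto(\epsilon_{ikm}\epsilon_{jln}H_{ij}Z_{mn})_{kl}$ is invertible on symmetric matrices. Indeed, if $H=\diag(H_1,H_2,H_3)$, its entries are $H_2Z_{33}+H_3Z_{22}$ and $-H_3Z_{12}$, together with their cyclic permutations, and its diagonal block has determinant $2H_1H_2H_3$. Since $\nabla^2\phi=H+O(\e)$, we can solve
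\[
\epsilon_{ikm}\epsilon_{jln}\,\partial_{ij}\phi\,Z_{mn}=S_{kl}
\]
pointwise. The solution $Z$ is smooth, is $O(\e)$ in $C^2$, and vanishes where $S$ does. Define
\[
A_{ij}:=\delta_{ij}-\epsilon_{ikm}\epsilon_{jln}\,\partial_{kl}Z_{mn},
\]
which is Beltrami's representation of a symmetric divergence-free matrix. It is positive definite for small $\e$. When $\partial_{kl}$ is applied to the equation for $Z$, the terms in which a derivative falls on $\partial_{ij}\phi$ vanish by antisymmetry. Hence $(\Id-A):\nabla^2\phi=\partial_{kl}S_{kl}$, which is \eqref{adj}. Near the origin $S=0$ and $\phi=h_1$.
\end{proof}

\begin{lem}\label{ring}
Let $\mathcal R:=\{1<r<3,\ |z|<1,\ |t|<1\}$. There are $\e_0>0$ and a similarity $S$ of some radius $\rho_0$, with $S(\overline\cQ)\subset\mathcal R$, such that the following holds. For $|\e|\le\e_0$, the function $h:=-\log r+\e P$ has a modification $(A,\phi)$ in $\mathcal R$ with $A\circ S=\Id$ and $\phi\circ S-\rho_0^2P\in\cN$ near $\overline\cQ$.
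\end{lem}

\begin{proof}
We first make the Hessian invertible. Let $\chi(t,r,z)$ be a cut-off in $\mathcal R$, equal to $1$ near $(t,r,z)=(0,2,0)$. Set
\[
\Xi:=-(\e_0+\e)\,\chi\,\Big(\frac{r^2z^2}4-\frac{r^4}{16}\Big),\qquad\phi:=h+\frac{\Xi_r}r,\qquad E:=\frac{rh_r-\Xi_{zz}-\Xi_t}{\phi_r}.
\]
Let $A:=\diag(E/r,E_r,1)$ in the cylindrical frame. Then \eqref{cyl} holds, and $r\phi_t+(E\phi_r)_r+r\phi_{zz}=0$, which is \eqref{adj}. For small $\e_0$ we have $A=\Id+O(\e_0)$, so this is a modification of $h$. Where $\chi\equiv1$ one computes $E=r$ and $\phi=-\log r-\e_0P$. From now on nothing depends on $\e$.

At $x_0=(2,0,0)$ the Hessian of this function is diagonal, with signs $(+,-,-)$. So the segment joining it to $\diag(1,-\frac12,-\frac12)$ consists of invertible traceless matrices. By compactness, finitely many applications of Lemma \ref{flex} lead to the quadratic polynomial with Hessian $\diag(1,-\frac12,-\frac12)$. Each application takes place in the neighbourhood of $(0,x_0)$ produced by the previous one. The final polynomial is a rotation of $P$.
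\end{proof}

\begin{lem}\label{genII}
Model {\rm(II)} has a generator with $\mathsf a_p,\mathsf u_q<1$ in each of the following cases:
\begin{itemize}
\item[(i)] $q=\infty$ and $1\le p<2$, in the stationary version;
\item[(ii)] $2<p<2q'\le3$, in the stationary version;
\item[(iii)] $3<p<2q'<\infty$, in the time-dependent version.
\end{itemize}
\end{lem}

\begin{proof}
Let $L$ be large. A translation changes $P$ by an element of $\cN$. We can therefore place $\simeq L^2$ disjoint parallel copies of the tube of Lemma \ref{tube} in $\{|x|<10L,\ |t|<100L^2\}$.

Consider the $\simeq L$ scales $R=4^ie^{-L}$, with $i\ge0$ and $R\le e^{-L/2}$. In the logarithmic region of a tube take a ring
\[
\{R<r<3R,\ |z-z_0|<R,\ |t-t_0|<R^2\}.
\]
After rescaling it to $\mathcal R$, the solution becomes $F(-\log r+\e P)$ modulo $\cN$, with $\e=R^2/F\le\e_0$. Hence Lemma \ref{ring} produces one cell in each ring of any disjoint family.

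Now rescale by $10L$, dividing the solution by $(10L)^2$. We obtain a generator with
\[
\kappa=\frac{\rho_0^2F}{(10L)^2}\simeq L^{-5/2}\qquad\text{and radii}\qquad\rho=\frac{\rho_0R}{10L}<\kappa .
\]
At each scale there is room for $\simeq L^3/R\simeq L^2/\rho$ rings which are disjoint in space, and for $\simeq\rho^{-2}$ disjoint time intervals.

(i) We use all scales and $\simeq L^2/\rho$ cells at each, so that $\sum_j\rho_j\simeq L^3$. By \eqref{normsstat},
\[
\mathsf u_\infty\simeq L^{-1/2},\qquad\mathsf a_p^p\le CL^3e^{-(2-p)L/2}.
\]

(ii) We use $\simeq\rho^{p-3}/L$ cells at the scale $R=e^{-L}$. This is possible because $2<p<3$. By \eqref{normsstat},
\[
\mathsf a_p^p\simeq L^{-1},\qquad\mathsf u_q\le CL^4\rho^{\,2-p/q'}.
\]

(iii) We use the scale $R=e^{-L}$, with $M=1$ and $N\simeq\rho^{-6/p}/L$. This is possible because $p>3$. By \eqref{normstime},
\[
\mathsf a_p^2\simeq L^{-1},\qquad\mathsf u_q\le CL^4\rho^{\,6/p-3/q'}.
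\]
In all three cases both quantities tend to $0$ as $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
In the examples below $b$ has bounded support, so an example for $(p,q)$ also serves for smaller exponents. We may thus assume that $q>1$, and that $p\ge q'$ is as close to $2q'$ from below as we wish. In case (c) we first replace $q$ by $\max\{q,3\}$, which is allowed since $p<3$.

For (a) we use Lemma \ref{genI}. For (b) and (c) with $d=3$ we use Lemma \ref{genII}, whose cases cover $q=\infty$, $3\le q<\infty$ and $1<q<3$ respectively. Let $A,f,U$ be given by Proposition \ref{selfsim}, and put $a:=2A$ and $b:=\dive A$. Then $\tilde b=0$, and in model (II) also $b=0$ and $\dive a=0$.

Let $V$ be the energy solution of $\cL V=f$ in $(-1,1)\times\R^d$. As initial datum we take $V(-1)=0$ in the time-dependent case, and $V(-1)=U\in L^1\cap L^q\subset L^2$ in the stationary case. Then $V\in L^\infty_t(L^1_x\cap L^q_x)\cap L^2_tH^1_x$. By \eqref{veryweak}, $u:=U-V$ is a distributional solution of \eqref{FP} with zero datum at $t=-1$. It is not in $L^2_tH^1_{\rm loc}$, because $U$ is not. A parabolic rescaling and a translation turn $(-1,1)$ into $(0,T)$.

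For (b) and (c) with $d>3$, write $x=(x',x'')\in\R^3\times\R^{d-3}$. We use the matrix $\diag(a(t,x'),2\,\Id)$ and the solution $u(t,x')\,\Gamma(t+1,x'')$, where $\Gamma$ is the heat kernel. \qed

\begin{rem}
For $q=\infty$, Theorem \ref{sharp}(c) gives a nonzero solution in $L^2_{t,x}$ with zero datum, where $b=0$, $\dive a=0$ and $\partial_ta=0$. Consider the $L^2$ uniqueness statement of \cite{F08} for matrices Lipschitz in time, as recalled in \cite[Section 1.2]{BCC}. If solutions are defined through smooth test functions, then for $d\ge3$ that statement needs a further assumption on the dependence of $a$ on $x$, such as the Sobolev condition in \cite{T}. Uniqueness of parabolic solutions is not affected.
\end{rem}

\end{document}
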